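\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\K}{\mathfrak{K}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\ds}{\,\mathrm{d}s}

\title[Energy decay for nonlocal MGT equations]{A short proof of energy decay for
multi-term nonlocal-in-time Moore--Gibson--Thompson equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meliani and Said-Houari proved exponential energy decay for a
Moore--Gibson--Thompson equation with memory in its leading term. We give a
simpler proof. The equation is tested with the conjugate of its elastic term.
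This produces an exact identity that contains the two quantities missed by the
energy dissipation, and whose only mixed terms are those controlled by the
assumptions on the kernel. One small parameter then finishes the argument, and no
Galerkin approximation is needed. The proof also removes two hypotheses: the
initial velocity need not vanish, and the limiting case $\gamma=\tau c^2$ is
allowed. A direct proof of well-posedness is included.
\end{abstract}

\maketitle

\section{Introduction}

Sound waves in media whose heat flux has memory, such as biological tissue, lead
to the linear equation
\begin{subequations}\label{system}
\begin{equation}\label{pde}
\tau(\K*\psi_t)_{tt}+\psi_{tt}-\gamma\,\K*\Delta\psi_t-c^2\Delta\psi-\nu\Delta\psi_t=0
\quad\text{in }\Om\times(0,\infty),
\end{equation}
with initial and boundary conditions
\begin{equation}\label{data}
\big(\psi,\psi_t,(\K*\psi_t)_t\big)\big|_{t=0}=(\psi_0,\psi_1,\psi_2),
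\qquad \psi|_{\partial\Om}=0 .
\end{equation}
\end{subequations}
Here $\Om\subset\mathbb R^d$ is a bounded Lipschitz domain. The relaxation time
$\tau$, the sound speed $c$ and the damping coefficients $\gamma,\nu$ are
positive. The kernel $\K$ is a real, locally finite measure on $[0,\infty)$, and
\[
(\K*g)(t)=\int_{[0,t]}g(t-s)\,\K(\mathrm ds).
\]
The choice $\K=\delta_0$ gives the Moore--Gibson--Thompson (MGT) equation
\begin{equation}\label{mgt}
\tau\psi_{ttt}+\psi_{tt}-c^2\Delta\psi-(\gamma+\nu)\Delta\psi_t=0 .
\end{equation}

\subsection*{Related results for local and nonlocal MGT equations}
Kaltenbacher, Lasiecka and Marchand~\cite{KLM} showed that \eqref{mgt} is
exponentially stable when $\gamma+\nu>\tau c^2$; see also~\cite{MMT}. Pellicer and
Said-Houari~\cite{PS} obtained decay rates in $\mathbb R^d$ by working with one
spatial frequency at a time. Lasiecka and Wang~\cite{LW} treated memory in the
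elastic term. The survey~\cite{Ksurvey} describes these developments and, in its
Section~3.2, derives the energy estimates for \eqref{mgt} from one combined test
function.

Equations with memory in the leading term were derived by Kaltenbacher and
Nikoli\'c~\cite{KN} and studied for general kernels by Meliani~\cite{M}. The
exponential decay of solutions of \eqref{system} is due to Meliani and
Said-Houari~\cite[Theorem~2.2]{MS}, who assume $\gamma>\tau c^2$ and $\psi_1=0$.
Theirs is the only earlier proof we know. It estimates the energy and two
auxiliary functionals separately, at the level of Galerkin approximations. The
resulting cross terms are absorbed by choosing five constants in a suitable order
before the decay rate is fixed.

\subsection*{Main contributions}
With $U=\K*\psi_t$, equation \eqref{pde} reads
\[
(\psi+\tau U)_{tt}-\Delta(c^2\psi+\gamma U)-\nu\Delta\psi_t=0 .
\]
The energy dissipation controls $\nabla\psi_t$, and through the kernel it controls
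$\nabla U$. It misses $\nabla\psi$ and $U_t$. Our observation is that both are
obtained by testing with the \emph{conjugate} $c^2\psi-\gamma U$ of the elastic
term. The elastic term gives the difference of squares
$c^4\|\nabla\psi\|^2-\gamma^2\|\nabla U\|^2$. The inertial term gives
$\tau\gamma\|U_t\|^2$ with the right sign. The remaining mixed terms pair $\psi_t$
with $U$ or with $U_t$, and these are exactly the pairings covered by the
assumptions on $\K$. There are no other cross terms to absorb.

The framework is that of~\cite{MS}. We take from there the assumptions, the
energy and its identity, and the integration against $e^{\lambda t}$. Adding a
small functional to the energy is a classical device; see Haraux and
Zuazua~\cite{HZ}. In terms of the functionals $F_1,F_2$ of~\cite[Section~5.3]{MS},
ours is
\[
c^2F_1+(c^2+\gamma/\tau)F_2+\tfrac12\nu c^2\|\nabla\psi\|^2 .
\]
What is new is the exact cancellation for this choice, which replaces the separate
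estimates and the balancing of their constants. We also show that the assumptions
on $\K$ can be applied to the solution itself, whatever its initial velocity. No
result of~\cite{MS} is used in our proofs.

\subsection*{Organization of the paper}
Section~\ref{sec:main} states the results. Section~\ref{sec:scalar} reduces
\eqref{system} to scalar equations. Section~\ref{sec:wp} proves well-posedness,
and Section~\ref{sec:decay} proves exponential decay. The decay proof consists of
Sections~\ref{sec:scalar} and~\ref{sec:decay} only.

\subsection*{Notation}
\begin{itemize}
\item We set $b=\gamma-\tau c^2$ and $B=\K(\{0\})$. The norm of $L^2(\Om)$ is
$\|\cdot\|$.
\item The functions $\phi_j$ form an orthonormal basis of $L^2(\Om)$ of Dirichlet
eigenfunctions, with $-\Delta\phi_j=\mu_j\phi_j$ and $0<\mu_1\le\mu_2\le\cdots$.
\item The letter $C$ denotes constants that depend only on $\tau,c,\gamma,\nu,\Om$
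and $\K$. A constant $C_T$ may also depend on $T$.
\item For real functions on $[0,t]$ we write
\[
\langle f,g\rangle_\lambda=\int_0^te^{\lambda s}f(s)g(s)\ds,
\qquad \|f\|_\lambda^2=\langle f,f\rangle_\lambda .
\]
\item As in~\cite{MS}, a \emph{solution} of \eqref{system} satisfies, for every
$T>0$,
\[
\psi\in H^1(0,T;H_0^1),\quad \K*\psi_t\in L^\infty(0,T;H_0^1),\quad
\psi_t,\ (\K*\psi_t)_t\in L^\infty(0,T;L^2).
\]
Equation \eqref{pde} holds in $L^2(0,T;H^{-1})$, with its first two terms read as
$(\psi+\tau\K*\psi_t)_{tt}$. To give meaning to \eqref{data}, we take $\psi_t$ and
$(\K*\psi_t)_t$ to be weakly continuous in $L^2(\Om)$. This is automatic under the
assumptions of~\cite{MS}; see Remark~\ref{rem:cont}.
\end{itemize}

\section{Main results}\label{sec:main}

The assumptions below keep the labels of~\cite{MS}. There they are imposed on
$L^2(\Om)$-valued functions. We need only the following scalar special cases,
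obtained by taking functions of the form $y(t)\phi_1$.

\subsection{Well-posedness}

\begin{assumption}\label{as:wp}
For every $t>0$:
\begin{enumerate}
\item[($\mathcal A1$)] $\langle\K*y,y\rangle_0\ge0$ for all $y\in L^2(0,t)$.
\item[($\mathcal A2$)] $\langle(\K*y)',y\rangle_0\ge-C_{\mathcal A2}\,y(0)^2$
whenever $y$ is continuous and $\K*y$ is $C^1$. Here $C_{\mathcal A2}\ge0$ is
fixed.
\item[($\mathcal A3$)] $\K*(A\delta_0+\rr)=1$ for some $A\ge0$ and
$\rr\in L^q_{\rm loc}[0,\infty)$, $q>1$. If $B\ne0$, then also
$\rr\in W^{1,q}_{\rm loc}[0,\infty)$.
\end{enumerate}
\end{assumption}

\begin{theorem}[Well-posedness]\label{thm:wp}
Let $\gamma\ge\tau c^2$ and let Assumption~\ref{as:wp} hold. Let
$\psi_0\in H_0^1(\Om)$ and $\psi_1,\psi_2\in L^2(\Om)$. Suppose that
$\psi_1\in H^1_0(\Om)$ if $B\neq0$ or $C_{\mathcal A2}\neq0$, and that
$\psi_1=A\psi_2$ if $B=0$. Then \eqref{system} has a unique solution, and for
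$0\le t\le T$,
\begin{multline}\label{wp-est}
\big(\|(\K*\psi_t)_t\|^2+\|\psi_t\|^2+\|\nabla\K*\psi_t\|^2+\|\nabla\psi\|^2\big)(t)
+\int_0^t\|\nabla\psi_t\|^2\ds\\
\le C_T\big(\|\nabla\psi_0\|^2+\|\psi_1\|^2+\|\psi_2\|^2
+(B^2+C_{\mathcal A2})\|\nabla\psi_1\|^2\big).
\end{multline}
\end{theorem}

This result is due to Meliani and Said-Houari~\cite[Theorem~2.1]{MS}. We include a
proof to keep the paper self-contained.

\subsection{Asymptotic behavior}
The energy of a solution is
\[
E[\psi]=\frac12\Big(\|(\psi+\tau\K*\psi_t)_t\|^2
+c^2\|\nabla(\psi+\tau\K*\psi_t)\|^2+\tau b\,\|\nabla\K*\psi_t\|^2\Big).
\]

\begin{assumption}\label{as:decay}
There are $\lambda_{\sup},\tilde c>0$ such that, for all
$0\le\lambda\le\lambda_{\sup}$ and $t>0$:
\begin{enumerate}
\item[($\mathcal A4$)]
$\langle\K*y,y\rangle_\lambda\ge\tilde c\,\|\K*y\|_\lambda^2$ for all
$y\in L^2(0,t)$.
\item[($\mathcal A5$)]
$\langle\K*y',y\rangle_\lambda\ge-\frac\lambda2\langle\K*y,y\rangle_\lambda$ for
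all Lipschitz functions $y$ with $y(0)=0$.
\end{enumerate}
\end{assumption}

\begin{theorem}[Exponential decay]\label{thm:decay}
Let $\nu>0$ and $\gamma\ge\tau c^2$, and let Assumption~\ref{as:decay} hold. There
are $\lambda,M>0$ such that every solution of \eqref{system} satisfies
\begin{equation}\label{decay1}
E[\psi](t)+\|\nabla\psi(t)\|^2
\le M\big(E[\psi](0)+\|\nabla\psi_0\|^2\big)e^{-\lambda t},\qquad t\ge0 .
\end{equation}
If $\gamma>\tau c^2$ or $\psi_1=0$, then
\begin{equation}\label{decay2}
E[\psi](t)\le C\,E[\psi](0)\,e^{-\lambda t},\qquad t\ge0 .
\end{equation}
\end{theorem}

We add three comments.
\begin{enumerate}
\item[1.] Theorem~2.2 of~\cite{MS} is \eqref{decay2} in the case where
Assumption~\ref{as:wp}, $\gamma>\tau c^2$ and $\psi_1=0$ all hold.
\item[2.] Assumption~\ref{as:wp} serves only to provide a solution. It plays no
part in the decay estimate.
\item[3.] Kernels that satisfy Assumption~\ref{as:decay} are discussed
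in~\cite[Section~5.1]{MS}. They include $\delta_0$, $e^{-\beta t}$ and
$t^{\alpha-1}e^{-\beta t}$, where $\beta>0$ and $0<\alpha<1$.
\end{enumerate}

\section{Reduction to scalar equations}\label{sec:scalar}

Let $\psi$ be a solution. Fix $j$, write $\mu=\mu_j$, and put
\[
\xi=(\psi,\phi_j)_{L^2},\qquad v=\xi',\qquad u=\K*v,\qquad w=\xi+\tau u .
\]
Then $\xi$ and $u$ are $C^1$. Testing \eqref{pde} with $\phi_j$ gives
\begin{equation}\label{ode}
w''+\mu\,(c^2\xi+\gamma u+\nu v)=0,\qquad w'=v+\tau u' .
\end{equation}
In particular $w$ is $C^2$, so the differentiations below are classical. Letting
$t\downarrow0$ in $u=\K*v$ gives
\begin{equation}\label{u0}
u(0)=Bv(0).
\end{equation}
By Parseval's identity, $\|\nabla\psi\|^2$ is the sum over $j$ of $\mu\xi^2$, and
$E[\psi]$ is the sum over $j$ of
\[
E=\tfrac12\big(w'^2+\mu c^2w^2+\mu\tau b\,u^2\big).
\]
Since $c^2\xi+\gamma u=c^2w+bu$, equation \eqref{ode} gives
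$E'=-\mu(bu+\nu v)(v+\tau u')+\mu\tau b\,uu'$, that is,
\begin{equation}\label{energy}
E'=-\mu\,(\nu v^2+b\,uv+\nu\tau\,u'v).
\end{equation}

\section{Proof of Theorem~\ref{thm:wp}: existence and uniqueness}\label{sec:wp}

As in~\cite{M,MS}, we use ($\mathcal A3$) to pass to a Volterra equation of the
second kind. We recall the standard fact~\cite[Ch.~2, Theorems~3.1 and~3.5]{GLS}
that for $k\in L^1_{\rm loc}[0,\infty)$ there is $\rho\in L^1_{\rm loc}[0,\infty)$
such that, for every $f\in L^1_{\rm loc}[0,\infty)$, the equation $x+k*x=f$ has the
unique locally integrable solution $x=f-\rho*f$. If $f$ is continuous, so is $x$,
and $\max_{[0,T]}|x|\le(1+\|\rho\|_{L^1(0,T)})\max_{[0,T]}|f|$.

\subsection*{Solving the scalar equation}
Let $\xi_i=(\psi_i,\phi_j)_{L^2}$ for $i=0,1,2$, and let $u_0=B\xi_1$. If $B\ne0$,
then $\rr$ is continuous. Comparing the masses at $0$ in $A\K+\K*\rr=1$ then gives
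$A=0$, so $\K*\rr=1$ and $B\,\rr(0)=1$. Thus, for any $B$, the function $u_0\rr$ is
continuous and $\K*(u_0\rr)=u_0$.

For a solution, ($\mathcal A3$) gives $1*v=Au+\rr*u$. Differentiating, and writing
$\chi=u'$, we obtain
\begin{equation}\label{repr}
v=A\chi+\rr*\chi+u_0\rr,\qquad u=u_0+1*\chi,\qquad \xi=\xi_0+1*v .
\end{equation}
Conversely, any continuous $\chi$ defines through \eqref{repr} a continuous $v$
with $\K*v=u$. Integrating \eqref{ode} once gives
\begin{equation}\label{volterra}
\tau\chi+v+\mu\,1*(c^2\xi+\gamma u+\nu v)=\tau\xi_2+\xi_1 .
\end{equation}
After substitution of \eqref{repr}, this has the form $(\tau+A)\chi+k*\chi=f$ with
$k$ locally integrable and $f$ continuous. It therefore has exactly one solution,
which is continuous. This proves uniqueness and defines the coefficients of a
candidate solution.

At $t=0$, equation \eqref{volterra} reads $\tau\chi(0)+v(0)=\tau\xi_2+\xi_1$. If
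$B\ne0$, then $v(0)=u_0\rr(0)=\xi_1$. If $B=0$, then $v(0)=A\chi(0)$ and
$\xi_1=A\xi_2$. In both cases $\chi(0)=\xi_2$ and $v(0)=\xi_1$, as required.

\subsection*{Summing the series}
Integrating \eqref{energy} and using ($\mathcal A1$) and ($\mathcal A2$), we find
\[
E(t)+\nu\mu\int_0^tv^2\ds\le E(0)+\nu\tau C_{\mathcal A2}\,\mu\xi_1^2\le CD_j,
\]
where $D_j=\mu\xi_0^2+\xi_1^2+\xi_2^2+(B^2+C_{\mathcal A2})\mu\xi_1^2$. The
relations $\xi=\xi_0+1*v$ and $\tau u=w-\xi$ now bound $\mu\xi^2$ and $\mu u^2$ on
$[0,T]$. The Volterra equation $(\tau+A)\chi+\rr*\chi=w'-u_0\rr$, whose kernel does
not depend on $j$, bounds $\chi$ and hence $v=w'-\tau\chi$. Altogether,
\[
\max_{[0,T]}\big(u'^2+v^2+\mu u^2+\mu\xi^2\big)+\mu\int_0^Tv^2\ds\le C_TD_j .
\]
Since $\sum_jD_j<\infty$, the series for $\psi$ converges in $H^1(0,T;H_0^1)$, the
series for $\K*\psi_t$ in $C([0,T];H_0^1)$, and those for $\psi_t$ and
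$(\K*\psi_t)_t$ in $C([0,T];L^2)$. By \eqref{ode}, the series for
$(\psi+\tau\K*\psi_t)_{tt}$ converges in $L^2(0,T;H^{-1})$. The sum is a solution
and satisfies \eqref{wp-est}.\qed

\begin{remark}\label{rem:cont}
Under ($\mathcal A3$), weak continuity follows from the other requirements on a
solution. Indeed, suppose only that $v$ and $u'$ are locally bounded. Then $w'$ is
continuous by \eqref{ode}. If $B=0$, then $u(0)=0$, because
$|u(t)|\le|\K|([0,t])\,\|v\|_{L^\infty(0,t)}$. So $u(0)\rr$ is continuous for any
$B$. Hence $(\tau+A)u'=w'-\rr*u'-u(0)\rr$ is continuous, and so is $v=w'-\tau u'$.
A bounded $L^2(\Om)$-valued function with continuous coefficients is weakly
continuous.
\end{remark}

\section{Exponential decay of the energy}\label{sec:decay}

We keep the notation of Section~\ref{sec:scalar}. The inequality $\mu\ge\mu_1$ is
used without further mention, and no constant depends on $j$ or $t$.

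\subsection{Consequences of the assumptions on the kernel}

\begin{lemma}\label{lem:kernel}
Let Assumption~\ref{as:decay} hold. For $0\le\lambda\le\lambda_{\sup}$ and $t>0$,
\[
\|u\|_\lambda\le\frac1{\tilde c}\|v\|_\lambda,\qquad
0\le\langle u,v\rangle_\lambda\le\frac1{\tilde c}\|v\|_\lambda^2,\qquad
\langle u',v\rangle_\lambda\ge-\frac{\lambda}{2\tilde c}\|v\|_\lambda^2
-\frac B2\,v(0)^2 .
\]
\end{lemma}

\begin{proof}
The first two claims follow from
$\tilde c\|u\|_\lambda^2\le\langle u,v\rangle_\lambda\le\|u\|_\lambda\|v\|_\lambda$.

For the third, extend $u$ and $v$ by zero to negative times, and let
$v_h(s)=\frac1h\int_{s-h}^sv$ be the Steklov average of $v$. It is Lipschitz and
vanishes at $0$, so ($\mathcal A5$) applies to it. Moreover,
\[
(\K*v_h)(s)=\frac1h\int_{s-h}^su,\qquad (\K*v_h')(s)=\frac{u(s)-u(s-h)}h .
\]
As $h\downarrow0$, the functions $v_h$, $\K*v_h$ and $\mathbf 1_{(h,t)}\K*v_h'$
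converge boundedly on $(0,t)$ to $v$, $u$ and $u'$. On $(0,h)$ we have
$\K*v_h'=u/h$ and $v_h(s)=(s/h)(v(0)+o(1))$, so this interval contributes
$\frac12u(0)v(0)$ in the limit. Thus ($\mathcal A5$) gives
\[
\langle u',v\rangle_\lambda+\tfrac12u(0)v(0)
\ge-\tfrac\lambda2\langle u,v\rangle_\lambda .
\]
The second claim and \eqref{u0} complete the proof.
\end{proof}

\subsection{The conjugate multiplier}
Set
\[
m=c^2\xi-\gamma u,\qquad F=w'm+\tfrac12\nu c^2\mu\,\xi^2 .
\]

\begin{lemma}\label{lem:identity}
For all $t\ge0$,
\begin{equation}\label{conjugate}
F'=-\tau\gamma\,u'^2-c^4\mu\,\xi^2-b\,u'v+c^2v^2+\gamma^2\mu\,u^2+\nu\gamma\mu\,uv .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ode},
\begin{align*}
w''m&=-\mu\,(c^4\xi^2-\gamma^2u^2)-\nu c^2\mu\,\xi v+\nu\gamma\mu\,uv,\\
w'm'&=(v+\tau u')(c^2v-\gamma u')=c^2v^2-b\,u'v-\tau\gamma\,u'^2 .
\end{align*}
Add these two lines and $(\frac12\nu c^2\mu\xi^2)'=\nu c^2\mu\,\xi v$.
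\end{proof}

\subsection{Proof of Theorem~\ref{thm:decay}}
Let $0<\eps\le\min\{1,\sqrt{\lambda_{\sup}}\}$, and put
\[
\lambda=\eps^2,\qquad L=E+\eps F,\qquad H=E+\tfrac12\eps\nu c^2\mu\,\xi^2 .
\]
The constants $C$ below do not depend on $\eps$. Since $\tau u=w-\xi$, the
multiplier $m$ is a fixed linear combination of $w$ and $\xi$. Hence
\[
|L-H|=\eps|w'm|\le\tfrac14w'^2+C\eps^2\mu\,(w^2+\xi^2),
\]
and for small $\eps$,
\begin{equation}\label{equiv}
\tfrac12H\le L\le\tfrac32H\le C\big(u'^2+\mu\xi^2+\mu u^2+\mu v^2\big).
\end{equation}

Multiply \eqref{energy}, \eqref{conjugate} and \eqref{equiv} by $e^{\lambda s}$ and
integrate over $(0,t)$. With $I=\mu|B|v(0)^2$, Lemma~\ref{lem:kernel} and $b\ge0$
give
\begin{align*}
\int_0^te^{\lambda s}E'\ds&\le-(\nu-C\lambda)\,\mu\|v\|_\lambda^2+CI,\\
\int_0^te^{\lambda s}F'\ds&\le-\tau\gamma\|u'\|_\lambda^2-c^4\mu\|\xi\|_\lambda^2
+C\mu\|v\|_\lambda^2+CI,\\
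\int_0^te^{\lambda s}L\ds&\le C\big(\|u'\|_\lambda^2+\mu\|\xi\|_\lambda^2
+\mu\|v\|_\lambda^2\big).
\end{align*}
Because $(e^{\lambda s}L)'=e^{\lambda s}(E'+\eps F'+\eps^2L)$, it follows that
\begin{multline*}
e^{\lambda t}L(t)+(\nu-C\eps)\,\mu\|v\|_\lambda^2
+\eps(\tau\gamma-C\eps)\|u'\|_\lambda^2
+\eps(c^4-C\eps)\,\mu\|\xi\|_\lambda^2\le L(0)+CI .
\end{multline*}
Fix $\eps$ so small that \eqref{equiv} holds and the three coefficients in
parentheses are nonnegative. This choice does not depend on $j$, on $t$ or on the
solution. Then
\[
e^{\lambda t}H(t)\le3H(0)+CI .
\]
If $B=0$, then $I=0$. Otherwise, \eqref{u0} and $\tau u=w-\xi$ give
$I=\mu u(0)^2/|B|\le C(E(0)+\mu\xi(0)^2)$. Summing over $j$ proves \eqref{decay1}.

Finally, $\mu\xi(0)^2\le2\mu w(0)^2+2\tau^2\mu u(0)^2$. The right-hand side is at
most $CE(0)$ if $b>0$. The same is true if $\psi_1=0$, because then $u(0)=0$. In
either case $\|\nabla\psi_0\|^2\le CE[\psi](0)$, and \eqref{decay2} follows.\qed

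\section{Conclusion}
Exponential decay for \eqref{system} follows from the two scalar identities
\eqref{energy} and \eqref{conjugate}. The only strict dissipation used is that of
$-\nu\Delta\psi_t$, which is why $\gamma=\tau c^2$ is admissible. We have not
optimized the rate, and we have not revisited the supplementary results
of~\cite[Propositions~5.1 and~6.1]{MS}. For $\K=\delta_0$, stability persists in
the range $\tau c^2-\nu<\gamma<\tau c^2$. There $E[\psi]$ is no longer
nonnegative, and the proof above does not apply as it stands.

\end{document}
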